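# A short proof of the threshold classification for the generalized Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhou's classification of solutions at the mass–energy threshold for the focusing intercritical generalized Hartree equation, including the construction of the special solutions $Q^\pm$. The proof covers all dimensions and all powers $p\ge2$ at once. It uses no profile decomposition, no modulation equations and no high-order approximate solutions. Scattering below the threshold is proved along the way. We also remove one of the restrictions in the radial blow-up statement.

## 1. Introduction

### 1.1 The theorems

Let $N\ge1$, $0<\gamma<N$, $p\ge2$ and $0<s_c<1$, where $s_c=\frac N2-\frac{\gamma+2}{2(p-1)}$. We study $H^1(\mathbb R^N)$ solutions of
$$iu_t+\Delta u+F(u)=0,\qquad F(u)=(I*|u|^p)|u|^{p-2}u,\qquad I(x)=|x|^{\gamma-N}.$$
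Put $W(f)=\int(I*|f|^p)|f|^p$ and $j(f)=\operatorname{Im}(\bar f\nabla f)$. The mass, energy and momentum are
$$M=\|f\|_2^2,\qquad E=\tfrac12\|\nabla f\|_2^2-\tfrac1{2p}W(f),\qquad P=\int j(f).$$

Let $Q$ be a positive radial minimizer of
$$\|f\|_2^{N+\gamma-(N-2)p}\,\|\nabla f\|_2^{Np-N-\gamma}\big/W(f),\tag{1}$$
scaled so that $(1-\Delta)Q=F(Q)$; see [AR1]. With $V=(I*Q^p)Q^{p-2}$, set
$$L_-=1-\Delta-V,\qquad L_+f=(1-\Delta)f-(p-1)Vf-p\,Q^{p-1}\,I*(Q^{p-1}f).$$
For real $h_1,h_2$ let $L(h_1+ih_2)=L_+h_1+iL_-h_2$, and let $\mathcal L=iL$. As in [Z], we assume throughout:

- **(U)** Every minimizer of (1) has the form $cQ(\lambda(\cdot-x_0))$.
- **(ND)** $\ker L_+=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}$.

The mass–energy threshold is $M^\theta E=M(Q)^\theta E(Q)$, with $\theta=(1-s_c)/s_c$. Both $M^\theta E$ and $\|u\|_2^\theta\|\nabla u\|_2$ are invariant under the scaling of the equation, so we may normalize $M=M(Q)$. The threshold then becomes
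$$\Sigma=\{f\in H^1: M(f)=M(Q),\ E(f)=E(Q)\}.$$
The *symmetries* below are scaling, phase rotation, space and time translation, and time reversal.

**Theorem A.** *The operator $\mathcal L$ has exactly one positive eigenvalue $e_0$. There are radial solutions $Q^\pm$ in $\Sigma$, defined for all $t\ge0$, with*
$$\|Q^\pm(t)-e^{it}Q\|_{H^1}\le Ce^{-e_0t}\qquad(t\ge0).$$
*The solution $Q^-$ satisfies $\|\nabla Q^-(0)\|_2<\|\nabla Q\|_2$, is global, and scatters as $t\to-\infty$. The solution $Q^+$ satisfies $\|\nabla Q^+(0)\|_2>\|\nabla Q\|_2$ and blows up in finite negative time.*

**Theorem B.** *Let $u$ be a maximal solution with $u(0)=u_0\in\Sigma$.*

*(a) If $\|\nabla u_0\|_2<\|\nabla Q\|_2$, then $u$ scatters in $H^1$ in both time directions, or $u=Q^-$ up to symmetries.*

*(b) If $\|\nabla u_0\|_2=\|\nabla Q\|_2$, then $u=e^{it}Q$ up to symmetries.*

*(c) Suppose $\|\nabla u_0\|_2>\|\nabla Q\|_2$. Suppose also that either $xu_0\in L^2$, or $u_0$ is radial, $N\ge2$ and $Np\le3N+\gamma$. Then $u$ blows up in finite time in both directions, or $u=Q^+$ up to symmetries.*

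### 1.2 Previous work

These are the main theorems of Zhou [Z]. There, Theorem B is stated for $P=0$ and extended by a Galilean boost, and the radial case has the additional restriction $Np\le2N-p+6$. Arora and Roudenko treated solutions below the threshold [AR1] and radial threshold solutions of the five-dimensional Hartree equation [AR2]. The preprint [XZZ] establishes (U) and (ND) for $N\ge3$ and $2\le\gamma<N$. We do not use it.

The known proofs follow the scheme of Duyckaerts–Merle [DM] and Duyckaerts–Roudenko [DR], which Campos, Farah and Roudenko [CFR] adapted to low powers. Profile decomposition and modulation remain part of this scheme in recent work such as [CW]. For NLS with an inverse-square potential, Yang, Zeng and Zhang [YZZ] replace the approximate solutions by a stable-manifold construction. They require a nonlinearity that is at least quadratic, which the factor $|u|^{p-2}u$ is not when $2<p<3$.

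### 1.3 What is new

Apart from removing the restriction $Np\le 2N-p+6$, the contribution is the proof. The remaining condition $Np\le3N+\gamma$ is automatic for $N\ge4$.

| In the existing proof | Here |
|---|---|
| Modulation parameters and their differential equations | Convergence in $H^{-1}$, upgraded by a conservation law (Lemma 3) |
| The sub-threshold theorem and profile decomposition | One weak limit and a first-exit time (Lemma 6, Proposition 7) |
| Sublinear growth of the centre, convergence in mean, boundedness of the centre | One virial identity centred on a Lipschitz path (Proposition 7) |
| Approximate solutions of all orders, pointwise bounds on eigenfunctions, a fixed point | One Duhamel estimate in $H^{-1}$ (Proposition 12) |
| Repeated improvement of decay rates, with separate estimates for $2<p<3$ | One $L^2$ estimate for differences (Proposition 13) |

Several ideas are borrowed. The minimal non-scattering solution comes from [KM], and its zero momentum from [DHR]. The use of virial inequalities to obtain exponential decay comes from [DM, DR], and inequality (14) is Banica's argument [Ba]. Solving backward from large times is as in [CMM, Co]. Energy bounds on the centre space are developed in general in [LZ]. Estimating differences without derivatives is Kato's device, and the summation in Proposition 13 is the Lyapunov–Perron method.

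## 2. Preliminaries

All function spaces are regarded as real vector spaces. We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and we write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and real inner product of $H^1$. Set
$$r=\frac{2Np}{N+\gamma},\qquad \sigma=\frac N2-\frac Nr,\qquad q=\frac2\sigma,\qquad \beta=p\sigma=\frac{Np-N-\gamma}2 .$$
Since $s_c=(\beta-1)/(p-1)$, we have $1<\beta<p$ and $2<q<2p$. In particular $H^1\subset L^r$, with local compactness. For an interval $J$ let $X(J)=L^q(J;L^r)$ and $X'(J)=L^{q'}(J;L^{r'})$.

### 2.1 Standard tools

**The nonlinearity.** By the Hardy–Littlewood–Sobolev inequality (HLS), convolution with $I$ maps $L^{r/p}$ to its dual $L^{2N/(N-\gamma)}$. With Hölder's inequality this gives
$$\|F(f)-F(g)\|_{r'}\lesssim(\|f\|_r+\|g\|_r)^{2p-2}\|f-g\|_r.\tag{2}$$
In the same way, $F:L^r\to L^{r'}$ is $C^1$ and $F'$ is $\alpha$-Hölder on bounded sets. Here $\alpha=\min(1,p-2)$ if $p>2$, and $\alpha=1$ if $p=2$. So the action $S=E+M/2$ is $C^2$ on $H^1$, with $S'(f)=(1-\Delta)f-F(f)$ and $S''(Q)=L$.

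**Local theory** ([Ca, Theorem 4.3.1], [AR1]). The equation is locally well posed in $H^1$, and uniqueness holds among all solutions bounded in $H^1$. Solutions conserve $M,E,P$ and continue as long as they stay bounded in $H^1$.

**Strichartz estimates** [Ca]. If $iz_t+\Delta z=G_1+G_2$ on $J\ni t_0$, then
$$\|z\|_{L^\infty L^2}+\|z\|_X\lesssim\|z(t_0)\|_2+\|G_1\|_{X'}+\|G_2\|_{L^1L^2}.$$

**Lions' lemma** [Li]. If $f_n$ is bounded in $H^1$ and $\inf\|f_n\|_r>0$, then a subsequence of translates has a nonzero weak limit.

**Virial identities** ([Ca, §6.5], [AR1]). Let $\phi$ be smooth and real with compactly supported gradient. Then
$$\frac d{dt}\int\phi|u|^2=2\int\nabla\phi\cdot j(u),\qquad \frac d{dt}\int\nabla\phi\cdot j(u)=\mathcal V_\phi(u),\tag{3}$$
where
$$\mathcal V_\phi(f)=\int\Big(2\nabla^2\phi(\nabla f,\nabla\bar f)-\tfrac12\Delta^2\phi\,|f|^2\Big)-\iint\kappa_\phi(x,y)I(x-y)|f(x)|^p|f(y)|^p,$$
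$$\kappa_\phi(x,y)=\Big(1-\frac2p\Big)\Delta\phi(x)+\frac{N-\gamma}p\,\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}.$$
If $xu_0\in L^2$, then (3) also holds for $\phi=|x|^2/2$. For this weight $\mathcal V_\phi=2K$, where
$$K(f)=\|\nabla f\|_2^2-\sigma W(f).$$

### 2.2 The ground state

Comparing the equation for $Q$ with the Euler–Lagrange equation of (1) gives $\|\nabla Q\|_2^2=\sigma W(Q)$ and $M(Q)=(1-\sigma)W(Q)$. We use the normalized quantities
$$m=\frac{M(f)}{M(Q)},\qquad k=\frac{\|\nabla f\|_2^2}{\|\nabla Q\|_2^2},\qquad w=\frac{W(f)}{W(Q)}.$$
The minimality of $Q$ and the inequality of arithmetic and geometric means give
$$w\le k^\beta m^{p-\beta}\le(\sigma k+(1-\sigma)m)^p=(\|f\|/\|Q\|)^{2p}.\tag{4}$$
Also $E/E(Q)=(\beta k-w)/(\beta-1)$ with $E(Q)>0$, and $K=\|\nabla Q\|_2^2(k-w)$. Hence
$$w-1=\beta(k-1),\qquad K=(\beta-1)\|\nabla Q\|_2^2\,(1-k)\qquad\text{on }\Sigma.\tag{5}$$

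By (4), $Q$ is a ground state in the sense of Moroz and Van Schaftingen, so it is smooth and decays exponentially [MV]. Thus $V$ is bounded and vanishes at infinity. Write $L=1-\Delta-B$ with $B=F'(Q)$. By HLS and Rellich's theorem, $B$ is bounded on $L^2$ and compact from $H^1$ to $L^2$.

The equations $(1-\Delta)Q=VQ$ and $(1-\Delta)(x_iQ)=x_iVQ-2\partial_iQ$ show that $Q,x_iQ\in H^2$. Since $Q>0$ and $L_-Q=0$, we have $L_-\ge0$ and $\ker L_-=\mathbb RQ$.

Define
$$\mathcal O=\{e^{i\vartheta}Q(\cdot-x_0):\vartheta\in\mathbb R,\ x_0\in\mathbb R^N\},\qquad d(f)=\operatorname{dist}_{H^1}(f,\mathcal O).$$
By (U), $\mathcal O=\{m=k=w=1\}$. By (ND), $\ker L$ is the tangent space of $\mathcal O$ at $Q$.

If $m\le1$, $E\le E(Q)$ and $k=1$, then $w\ge1$, and so $f\in\mathcal O$ by (4). A solution that meets $\mathcal O$ is a standing wave. **This proves Theorem B(b).** It also shows that the sign of $k-1$ is constant along solutions in $\Sigma$, and that the closed bounded set
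$$\mathcal B=\{m\le1,\ k\le1,\ E\le E(Q)\}$$
is invariant. Solutions in $\mathcal B$ are therefore global. Finally, by (4),
$$m,k\le1\quad\Longrightarrow\quad w\le k,\quad E\ge kE(Q),\quad S(f)\gtrsim\|f\|^2.\tag{6}$$

## 3. The distance to the ground states

**Lemma 1.** *Let $g\in H^1$, and let $f_n$ be bounded in $H^1$ with $f_n\to0$ in $L^2_{\rm loc}$. Then*
$$\|F(g+f_n)-F(g)-F(f_n)\|_{r'}\to0,\qquad W(g+f_n)-W(g)-W(f_n)\to0.$$

*Proof.* We have $f_n\to0$ in $L^r_{\rm loc}$, and $F,W$ are Lipschitz on bounded subsets of $L^r$. So we may replace $g$ by a function in $C_c$, and $f_n$ by $f_n1_{|x|>R_n}$ with $R_n\to\infty$ slowly. The supports are then disjoint for large $n$. The first difference equals
$$D_n=(I_n*|g|^p)|f_n|^{p-2}f_n+(I_n*|f_n|^p)|g|^{p-2}g,\qquad I_n=I\,1_{|x|>R_n/2},$$
and the second equals $\langle D_n,g+f_n\rangle$. Since $I_n\to0$ in $L^{2N/(N-\gamma)}$, the first convolution tends to $0$ in that space, and the second tends to $0$ in $L^\infty$. Hence $D_n\to0$ in $L^{r'}$. ∎

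**Lemma 2.**

*(i) If $(h,Q)=0$, then $\langle Lh,h\rangle\ge0$.*

*(ii) For all $h\in H^1$ we have $\|h\|^2\le2\langle Lh,h\rangle+C\|h\|_{H^{-1}}^2$. Consequently there is $\varepsilon_1>0$ such that*
$$\|h\|\le\varepsilon_1\quad\Longrightarrow\quad\|h\|\lesssim\|h\|_{H^{-1}}+|S(Q+h)-S(Q)|^{1/2}.\tag{7}$$

*(iii) On $\Sigma$ we have $d(f)\lesssim|K(f)|$.*

*Proof.* (i) By (4), $W(Q+th)\le W(Q)(1+t^2\|h\|^2/\|Q\|^2)^p$. Since $W(Q)=\|Q\|^2$, the terms of order $t^2$ give $\langle Bh,h\rangle\le\|h\|^2$.

(ii) Use $\langle Bh,h\rangle\lesssim\|h\|_2^2\le\|h\|\,\|h\|_{H^{-1}}$, and then
$$S(Q+h)-S(Q)=\tfrac12\langle Lh,h\rangle+o(\|h\|^2).\tag{8}$$

(iii) By (5), $d\lesssim1+|K|^{1/2}$ on $\Sigma$. So it suffices to consider small $|K|$.

First, $d\to0$ as $K\to0$. Indeed, let $f_n\in\Sigma$ with $K(f_n)\to0$, so that $k,w\to1$. After translation and extraction, $f_n\rightharpoonup g\ne0$. Put $a=\|g\|^2/\|Q\|^2\in(0,1]$. Lemma 1 and (4) give $1\le a^p+(1-a)^p$, so $a=1$. Thus $f_n\to g$ strongly and $g\in\mathcal O$.

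When $d(f)$ is small it is attained, and by symmetry we may assume it is attained at $Q$. Then $h=f-Q$ is $H^1$-orthogonal to $\ker L$. The operator $(1-\Delta)^{-1}L$ is a self-adjoint compact perturbation of the identity on $H^1$. It has $Q$ as an eigenvector, because $BQ=(2p-1)(1-\Delta)Q$. By (i) and the spectral theorem,
$$\langle Lh,h\rangle\ge c\|h\|^2-C(h,Q)^2.$$
The left side is $o(\|h\|^2)$ by (8). Moreover $2(h,Q)+\|h\|^2=\|f\|^2-\|Q\|^2=O(|K|)$ by (5). Hence $\|h\|\lesssim|K|$. ∎

The next lemma replaces modulation theory.

**Lemma 3.** *Let $u$ be a solution in $\Sigma$ on $[0,\infty)$ with $\int_t^\infty d(u(s))\,ds\lesssim e^{-ct}$ for some $c>0$. Then $\|u(t)-e^{it}g\|\lesssim e^{-ct}$ for some $g\in\mathcal O$.*

*Proof.* The function $v=e^{-it}u$ solves $iv_t=S'(v)$. The map $S':H^1\to H^{-1}$ vanishes on $\mathcal O$ and is Lipschitz on bounded sets. So $\|v_t\|_{H^{-1}}\lesssim d(u)$ whenever $d(u)\le\varepsilon_1$.

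Choose $t_n\in[n,n+1]$ and $g_n\in\mathcal O$ with $\|v(t_n)-g_n\|\lesssim e^{-cn}$. By symmetry, (7) holds with $g_n$ in place of $Q$. Therefore, as long as $\|v-g_n\|\le\varepsilon_1$ on $[t_n,t]$,
$$\|v(t)-g_n\|\lesssim\|v(t)-g_n\|_{H^{-1}}\lesssim e^{-cn}+\int_{t_n}^t d(u)\lesssim e^{-cn}.$$
For large $n$, continuity extends this bound to all $t\ge t_n$. Hence $\|g_{n+1}-g_n\|\lesssim e^{-cn}$, and we take $g=\lim g_n$. ∎

We now localize the virial identity. Fix a smooth, concave, nondecreasing $\chi$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$. For $R\ge1$ let $\phi_R(x)=R^2\chi\big(|x|^2/(2R^2)\big)$. Then $\phi_R=|x|^2/2$ for $|x|\le R$, and
$$|\nabla\phi_R|^2\le2\phi_R\le|x|^2,\qquad -C\,\mathrm{Id}\le\nabla^2\phi_R\le\mathrm{Id},\qquad|\Delta^2\phi_R|\lesssim R^{-2}.$$
Define the two localization errors and the tail by
$$A_R(f)=\mathcal V_{\phi_R}(f)-2K(f),\qquad G_R(f)=\int(\nabla^2\phi_R-\mathrm{Id})\,j(f),$$
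$$\tau_R(f)=\|f\|_{H^1(|x|>R)}+\|f\|_{L^r(|x|>R)}.$$

**Lemma 4.** *On bounded subsets of $H^1$, and uniformly in $R\ge1$,*
$$|A_R(f)|+|G_R(f)|\lesssim\tau_R(f)\,d(f).$$

*Proof.* We have $A_R=\mathcal V_\psi$ with $\psi=\phi_R-|x|^2/2$. All coefficients in $A_R$ and $G_R$ are uniformly bounded. The local ones vanish for $|x|\le R$, and $\kappa_\psi$ vanishes when $|x|,|y|\le R$. Let $H$ be $A_R$ or $G_R$. Hölder's inequality, HLS and $p\ge2$ give
$$|H(f)|\lesssim\tau_R(f)^2,\qquad|H(f)-H(g)|\lesssim(\tau_R(f)+\tau_R(g))\|f-g\|.$$
The first bound suffices if $\tau_R(f)\le d(f)$.

Otherwise choose $g\in\mathcal O$ with $\|f-g\|\le2d(f)$, so that $\tau_R(g)\lesssim\tau_R(f)$. We have $j(g)=0$ and $K(g)=0$, and (3) applied to $e^{it}g$ gives $\mathcal V_{\phi_R}(g)=0$. So $H(g)=0$, and the second bound applies. ∎

## 4. Solutions with small gradient

All solutions in this section lie in $\mathcal B$. Since $q<2p$, (2) gives, for functions bounded in $L^\infty H^1$,
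$$\|F(u)-F(z)\|_{X'}\lesssim(\|u\|_X+\|z\|_X)^{q-2}\|u-z\|_X.\tag{9}$$
The first identity in (3), applied to a cutoff, gives
$$\int_{|x-a|<R}|u(t)|^2\le\int_{|x-a|<2R}|u(s)|^2+\frac{C|t-s|}R.\tag{10}$$

**Lemma 5.**

*(i) There are $\varepsilon_0,C_0>0$ such that $\sup_J\|u(t)\|_r\le\varepsilon_0$ implies $\|u\|_{X(J)}\le C_0$, for every interval $J$.*

*(ii) Let $u,v,\tilde v$ be solutions, where $\tilde v=0$ is allowed. Put $z=v+\tilde v$ and $\mathcal E=F(z)-F(v)-F(\tilde v)$. Suppose $0\in J$ and $\|z\|_{X(J)}\le A$. If $\varepsilon=\|u(0)-z(0)\|_2+\|\mathcal E\|_{X'(J)}$ is small in terms of $A$, then $\|u-z\|_{X(J)}\le C(A)\varepsilon$.*

*(iii) If $\|u\|_{X([0,\infty))}<\infty$, then $u$ scatters in $H^1$ as $t\to+\infty$.*

*Proof.* (i) On compact subintervals, Strichartz gives $\|u\|_X\le C+C\varepsilon_0^{2p-q}\|u\|_X^{q-1}$. Apply a continuity argument.

(ii) Split $J$ into $O_A(1)$ intervals on which $\|z\|_X\le\eta$, for a small constant $\eta$. On such an interval, with endpoint $t_0$, Strichartz and (9) give
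$$\|u-z\|_{L^\infty L^2}+\|u-z\|_X\lesssim\|(u-z)(t_0)\|_2+\varepsilon+(\eta+\|u-z\|_X)^{q-2}\|u-z\|_X.$$
A continuity argument absorbs the last term. Iterate over the intervals, starting from $t=0$.

(iii) Apply (ii) to $u$ and its translate $u_y=u(\cdot,\cdot+y)$, for small $y$. With (9) this gives $\|F(u_y)-F(u)\|_{X'}\lesssim|y|$ on $[0,\infty)$. So $F(u)$ and $\nabla F(u)$ lie in $X'$. By Strichartz, $\int_0^\infty e^{-is\Delta}F(u)\,ds$ converges in $H^1$. ∎

Let $s_*$ be the supremum of those $s\ge0$ for which the solutions in $\mathcal B$ with $S\le s$ are uniformly bounded in $X(\mathbb R)$. The standing wave shows that $s_*\le S(Q)$.

**Lemma 6.** *Suppose that $\limsup S(u_n)\le s_*$, that $\|u_n\|_{X(\mathbb R)}\to\infty$ (infinite values are allowed), and that $\|u_n(0)\|_r\ge\varepsilon_0$. Then a subsequence of translates of $u_n(0)$ converges in $H^1$.*

*Proof.* After translation and extraction, $u_n(0)=g+f_n$ with $g\ne0$ and $f_n\rightharpoonup0$. By weak convergence and Lemma 1, each of $m,k,E,S$ is additive on this decomposition, up to $o(1)$. So $m,k\le1$ for $g$, and also for $f_n$ when $n$ is large. By (6), $E(g)>0$ and $E(f_n)\ge0$. It follows that $g,f_n\in\mathcal B$ for large $n$.

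Suppose $f_n\not\to0$. Along a subsequence, (6) then gives $S(g),S(f_n)\le s_*-c$ for some $c>0$. So the solutions $v,v_n$ with data $g,f_n$ are uniformly bounded in $X(\mathbb R)$. Put
$$\mathcal E_n=F(v+v_n)-F(v)-F(v_n).$$

Letting $n\to\infty$ and then $R\to\infty$ in (10) shows that $v_n(t)\to0$ in $L^2_{\rm loc}$ for each $t$. By Lemma 1 and bounded convergence, $\mathcal E_n\to0$ in $X'([-T,T])$ for each $T$. By (9),
$$\|\mathcal E_n\|_{X'(|t|>T)}\lesssim\|v\|_{X(|t|>T)}$$
uniformly in $n$. Hence $\mathcal E_n\to0$ in $X'(\mathbb R)$. Lemma 5(ii) now bounds $\|u_n\|_{X(\mathbb R)}$, a contradiction. ∎

**Proposition 7.** *Suppose $S(u)=s_*$ and $\|u\|_{X([0,\infty))}=\infty$. Let $J=\mathbb R$ if also $\|u\|_{X((-\infty,0])}=\infty$, and let $J=[0,\infty)$ otherwise. Then*
$$\int_s^t d(u)\le C\big(d(u(s))+d(u(t))\big)\qquad\text{for all }s<t\text{ in }J.\tag{11}$$

*Proof.* **Step 1: every sequence $u(t_n)$ with $t_n\in J$ has a convergent subsequence of translates.** By continuity and time reversal, it suffices to treat $t_n\to+\infty$. By Lemma 5(i) there is a first time $s_n\ge t_n$ with $\|u(s_n)\|_r\ge\varepsilon_0$. By Lemma 6 and continuous dependence, a subsequence of $u(s_n+\cdot,x_n+\cdot)$ converges in $H^1$, locally uniformly in time, to a solution $v$, for suitable $x_n$.

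If $s_n-t_n$ has a bounded subsequence, we are done. If not, then $\|v(t)\|_r\le\varepsilon_0$ for all $t<0$. Parts (i) and (ii) of Lemma 5 then bound $\|u\|_{X((-\infty,s_n])}$ uniformly in $n$. This is impossible, because $s_n\to\infty$.

**Step 2: a Lipschitz centre.** Call a ball *heavy* at time $t$ if it carries more than half the mass of $u(t)$. Two balls that are heavy at the same time intersect.

By Step 1 there is $R_0$ such that, for each integer $n\in J$, some ball of radius $R_0$ carries three quarters of the mass of $u(n)$. Call its centre $a(n)$. By (10), the concentric ball of a larger fixed radius $R_1$ is heavy throughout $[n,n+1]$. Thus $|a(n+1)-a(n)|\le2R_1$.

Extend $a$ by linear interpolation. Then $|\dot a|\le2R_1$, and the ball of radius $3R_1$ about $a(t)$ is heavy at time $t$. So the translations in Step 1 stay at bounded distance from $a(t_n)$. Hence the functions $\tilde u(t)=u(t,\cdot+a(t))$, $t\in J$, form a precompact set in $H^1$. In particular,
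$$\sup_{t\in J}\tau_R(\tilde u(t))\to0\qquad(R\to\infty).\tag{12}$$

**Step 3: $P(u)=0$ and $K(u)\gtrsim d(u)$.** Multiplying $u(0)$ by $e^{-ix\cdot P/M}$ preserves $M$ and $W$ and lowers $\|\nabla u(0)\|_2^2$ by $|P|^2/M$. By Galilean invariance it preserves the $X$ norm of the solution. If $P\ne0$, this contradicts the definition of $s_*$.

If $u$ lies in $\Sigma$, then $K\gtrsim d$ by (6) and Lemma 2(iii). Otherwise the conserved number $\rho=(E/E(Q))^{\beta-1}m^{p-\beta}$ is less than $1$. By (4) and (6), $w\le\rho k$. So $K\ge(1-\rho)\|\nabla u\|_2^2\ge2(1-\rho)E>0$, while $d$ is bounded.

**Step 4: the virial identity about $a(t)$.** Let $Z(t)=\int\nabla\phi_R(x-a(t))\cdot j(u(t))\,dx$. Since $\int j(u)=0$, (3) gives, at noninteger times,
$$Z'=2K(u)+A_R(\tilde u)-\dot a\cdot G_R(\tilde u).$$
By Lemma 4, (12) and Step 3, we can fix $R$ so large that $Z'\ge c\,d(u)$ on $J$. Since $j$ vanishes on $\mathcal O$, we also have $|Z|\le C_R\|j(u)\|_1\lesssim d(u)$. Integration gives (11). ∎

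Since $d(u)$ is bounded, (11) shows that $d(u)\in L^1(J)$. Let $t\to\infty$ along a sequence on which $d(u(t))\to0$. Then $D(s)=\int_s^\infty d(u)$ satisfies $D\le-CD'$, and so
$$\int_s^\infty d(u)\lesssim e^{-s/C}\qquad(s\ge0).\tag{13}$$
If $J=\mathbb R$, we can also let $s\to-\infty$ along such a sequence, and we obtain $d(u)\equiv0$.

**Corollary 8.** *We have $s_*=S(Q)$. Let $u$ be a solution in $\Sigma$ with $k<1$ and $\|u\|_{X([0,\infty))}=\infty$. Then $u$ scatters as $t\to-\infty$, and $\|u(t)-e^{it}g\|\lesssim e^{-ct}$ on $[0,\infty)$ for some $g\in\mathcal O$ and $c>0$.*

*Proof.* Choose $u_n$ with $S(u_n)\le s_*+1/n$ and $\|u_n\|_{X(\mathbb R)}\ge n$. By Lemma 5(i) we may shift time so that $\|u_n(0)\|_r\ge\varepsilon_0$. Lemma 6 yields a limiting solution $v$ with $S(v)\le s_*$. By Lemma 5(ii), $\|v\|_{X(\mathbb R)}=\infty$, so $S(v)=s_*$. After time reversal if necessary, (13) gives $\inf_t d(v(t))=0$. Hence $s_*=S(Q)$.

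Proposition 7 therefore applies to $u$. Convergence follows from (13) and Lemma 3. Since $d(u)\not\equiv0$, we have $J\ne\mathbb R$. So $u$ scatters backward by Lemma 5(iii). ∎

The equality $s_*=S(Q)$ recovers the sub-threshold scattering theorem of [AR1].

## 5. Solutions with large gradient

Let $f\in\Sigma$ with $k>1$, so that $K<0$. Let $\phi=\phi_R$, or let $\phi=|x|^2/2$ if $xf\in L^2$. Applying (4) to $e^{i\lambda\phi}f$ gives, for every real $\lambda$,
$$\lambda^2\|f\nabla\phi\|_2^2+2\lambda\int\nabla\phi\cdot j(f)+\|\nabla Q\|_2^2\,(k-w^{1/\beta})\ge0.$$
By (5) and Taylor's formula, $k-w^{1/\beta}=1+(w-1)/\beta-w^{1/\beta}\lesssim K^2$. The discriminant is nonpositive, so, uniformly in $R$,
$$\Big|\int\nabla\phi\cdot j(f)\Big|\lesssim|K(f)|\Big(\int\phi|f|^2\Big)^{1/2}.\tag{14}$$

**Lemma 9.** *Let $N\ge2$ and $Np\le3N+\gamma$, that is, $\beta\le N$. If $R$ is large, then $\mathcal V_{\phi_R}(f)\le K(f)$ for all radial $f\in\Sigma$ with $k>1$.*

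*Proof.* We must show that $A_R(f)\le|K(f)|$.

Suppose first that $|K|\le\eta$, with $\eta$ small. By Lemma 2(iii), $f$ is within $C\eta$ of some $e^{i\vartheta}Q(\cdot-x_0)$. Since $f$ is even, $\|Q(\cdot-x_0)-Q(\cdot+x_0)\|\le2C\eta$, which forces $|x_0|\le1$. So $\tau_R(f)\lesssim\eta+o(1)$ as $R\to\infty$, uniformly in $f$. Lemmas 4 and 2(iii) give the claim for a fixed small $\eta$ and all large $R$.

Suppose now that $|K|\ge\eta$. Then $1\le k\le w\lesssim|K|$ by (5). The gradient term in $A_R$ is nonpositive. The kernel $I$ is positive definite, so Cauchy–Schwarz and HLS give
$$A_R(f)\le CR^{-2}+C\int_{|x|>R}(I*|f|^p)|f|^p\le CR^{-2}+CW(f)^{1/2}\|f\|_{L^r(|x|>R)}^p.$$
Strauss' radial inequality states that $|f(x)|^2\lesssim|x|^{1-N}\|f\|_2\|\nabla f\|_2$. Interpolating it with the mass gives
$$\|f\|^p_{L^r(|x|>R)}\lesssim R^{-\beta(N-1)/N}k^{\beta/(2N)}.$$
Since $\beta\le N$, we get $A_R\le C(R^{-2}+R^{-\beta(N-1)/N})|K|$. ∎

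**Proposition 10.** *Let $u$ satisfy the hypotheses of Theorem B(c) and exist for all $t\ge0$. Then $u$ blows up in finite negative time, and $\|u(t)-e^{it}g\|\lesssim e^{-ct}$ on $[0,\infty)$ for some $g\in\mathcal O$ and $c>0$.*

*Proof.* Let $y(t)=\int\phi|u|^2>0$. Here $\phi=|x|^2/2$ in the finite variance case, and $\phi=\phi_R$ from Lemma 9 in the radial case. In both cases $y''\le-2|K|<0$ throughout the lifespan.

No function on $\mathbb R$ is positive and strictly concave, so $u$ blows up in finite negative time. Positivity and strict concavity also force $y'>0$ on $[0,\infty)$.

By (14), $y'\le-Cy''\sqrt y$. Dividing by $\sqrt y$ and integrating gives $\sqrt{y(t)}\le\sqrt{y(0)}+Cy'(0)$. Hence $y'\le-Cy''$, so $y'$ decays exponentially. By Lemma 2(iii),
$$\int_t^\infty d(u)\lesssim\int_t^\infty|K(u)|\le\tfrac12y'(t)\lesssim e^{-ct}.$$
Now apply Lemma 3. ∎

## 6. Solutions converging to the standing wave

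A function $u=e^{it}(Q+h)$ solves the Hartree equation exactly when
$$h_t+\mathcal Lh=\mathcal N(h),\qquad\mathcal N(h)=i\big(F(Q+h)-F(Q)-Bh\big).\tag{15}$$
Since $F'$ is Hölder continuous, on bounded subsets of $H^1$ we have
$$\|\mathcal N(h)-\mathcal N(\tilde h)\|_{r'}\lesssim(\|h\|+\|\tilde h\|)^\alpha\|h-\tilde h\|_r.\tag{16}$$

### 6.1 The linearized flow

**Eigenfunctions.** Let $\mathcal H$ be the space of real radial $f\in H^1$ with $\langle f,Q\rangle=0$. The curve $Q_\lambda=\lambda^{N/2}Q(\lambda\cdot)$ has constant mass. It is $C^1$ in $H^1$, because $x_iQ\in H^2$. Its tangent $f_0$ at $\lambda=1$ lies in $\mathcal H$, and by (8),
$$\langle Lf_0,f_0\rangle=\frac{d^2}{d\lambda^2}\Big|_{\lambda=1}S(Q_\lambda)=2(1-\beta)\|\nabla Q\|_2^2<0.$$

By the Fredholm alternative, $L_-$ has a bounded positive inverse on the $L^2$-orthogonal complement of $Q$. Put $b(f)=\langle L_-^{-1}f,f\rangle$. Cauchy–Schwarz for the form of $L_-$ gives $\|f\|_{H^{-1}}^2\lesssim b(f)$.

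Minimize $\langle Lf,f\rangle$ over $\{f\in\mathcal H:b(f)\le1\}$. Minimizing sequences are bounded by Lemma 2(ii), and both forms are weakly lower semicontinuous. So there is a minimizer $Y_1$, and the minimum is a negative number $-e_0^2$, with $e_0>0$. By homogeneity $b(Y_1)=1$, and the Euler–Lagrange equation reads
$$L_+Y_1+e_0^2L_-^{-1}Y_1\in\mathbb RQ.$$
Hence $Y_1$ and $Y_2=e_0^{-1}L_+Y_1$ belong to $H^2$, and $L_-Y_2=-e_0Y_1$. The radial functions $Y_\pm=Y_1\pm iY_2$ satisfy
$$\mathcal LY_\pm=\pm e_0Y_\pm,\qquad\langle LY_\pm,Y_\pm\rangle=0,\qquad\langle LY_+,Y_-\rangle=2\langle LY_1,Y_1\rangle\ne0.$$
By Lemma 2(i), $(Y_+,Q)=(Y_1,Q)\ne0$. We choose the sign of $Y_1$ so that $(Y_+,Q)>0$.

**Projections.** Define
$$\ell_\pm(f)=\frac{\langle f,LY_\mp\rangle}{\langle LY_+,Y_-\rangle},\qquad \Gamma f=f-\ell_+(f)Y_+,\qquad\Pi f=\Gamma f-\ell_-(f)Y_-.$$
The projections $\Gamma$ and $\Pi$ are bounded on $H^s$ for $|s|\le2$, and they commute with $\mathcal L$. The range of $\Pi$ is orthogonal to $Y_\pm$ for the form $\langle L\cdot,\cdot\rangle$. Since $LY_\pm=\mp ie_0Y_\pm$, the same holds for the form $\omega(f,g)=\langle if,g\rangle$.

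**The group.** Because $B$ is bounded on $L^2$, the operator $-\mathcal L$ with domain $H^2$ generates a strongly continuous group $U(t)$ on $L^2$. Differentiation shows that $U(t)$ preserves $\omega$. It therefore preserves $\langle Lf,f\rangle=-\omega(\mathcal Lf,f)$ for $f\in H^2$.

**Lemma 11.** *For $t\ge0$,*
$$\|U(-t)\|_{H^{-1}\to H^{-1}}\lesssim e^{e_0t},\qquad\|U(-t)\Gamma\|_{L^2\to L^2}\lesssim1+t.$$
*Moreover, $e_0$ is the only positive eigenvalue of $\mathcal L$.*

*Proof.* Given $h$ in the range of $\Pi$, choose $c\in\mathbb R$ with $(h+cY_+,Q)=0$. By Lemma 2(i),
$$\langle Lh,h\rangle=\langle L(h+cY_+),h+cY_+\rangle\ge0.$$

Let $f\in H^2$ and $h(t)=U(t)\Pi f$. Conservation gives $\langle Lh,h\rangle\lesssim\|f\|^2$. By Cauchy–Schwarz on the range of $\Pi$,
$$|\langle Lh,g\rangle|=|\langle Lh,\Pi g\rangle|\lesssim\|f\|\,\|g\|.$$
So $\|h_t\|_{H^{-1}}\lesssim\|f\|$. Integrating and using Lemma 2(ii), we get $\|U(t)\Pi f\|\lesssim(1+|t|)\|f\|$.

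The identity $\omega(U(t)\Pi f,g)=\omega(f,U(-t)\Pi g)$ gives the same bound on $H^{-1}$. Interpolation gives it on $L^2$. Both stated estimates follow, because $U(-t)Y_\pm=e^{\pm e_0t}Y_\pm$.

Finally, if $\mathcal Lf=\lambda f$ with $\lambda>0$, then $U(-t)\Gamma f=e^{\lambda t}\Gamma f$. So $\Gamma f=0$, and $f\in\mathbb RY_+$. ∎

In particular, $U$ extends to a strongly continuous group on $H^{-1}$. Duhamel's formula for (15) holds there, as one sees by differentiating $\omega(h(s),U(s-t)g)$ in $s$ for $g\in H^2$.

### 6.2 Existence

**Proposition 12.** *There are radial solutions $h^\pm$ of (15) on some interval $[T,\infty)$ with*
$$\|h^\pm(t)\|\lesssim e^{-e_0t},\qquad\|h^\pm(t)\mp e^{-e_0t}Y_+\|_{H^{-1}}\lesssim e^{-(1+\alpha)e_0t}.\tag{17}$$
*The functions $Q+h^\pm(t)$ lie in $\Sigma$ and satisfy $\pm(k-1)>0$.*

*Proof.* Let $h_n$ solve (15) with $h_n(n)=\pm e^{-e_0n}Y_+$. It is radial. By conservation and (8), $|S(Q+h_n)-S(Q)|\lesssim e^{-2e_0n}$.

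Suppose that $\|h_n(s)\|\le Ae^{-e_0s}$ on $[t,n]$, where $t\ge T$ and $Ae^{-e_0T}\le\varepsilon_1$. Duhamel's formula, Lemma 11, (16) and $L^{r'}\subset H^{-1}$ give
$$\|h_n(t)\mp e^{-e_0t}Y_+\|_{H^{-1}}\lesssim\int_t^ne^{e_0(s-t)}(Ae^{-e_0s})^{1+\alpha}ds\lesssim A^{1+\alpha}e^{-(1+\alpha)e_0t}.$$
Inequality (7) recovers the two lost derivatives:
$$\|h_n(t)\|\le C_1\big(1+A^{1+\alpha}e^{-\alpha e_0T}\big)e^{-e_0t}.$$
Here $C_1\ge\|Y_+\|$ is independent of $A$, $T$ and $n$. Take $A=3C_1$, and then take $T$ large. By continuity, $h_n$ exists and satisfies (17) on $[T,n]$, uniformly in $n$.

The derivatives $\partial_th_n$ are bounded in $H^{-1}$. By Arzelà–Ascoli, a subsequence converges weakly in $H^1$ at every $t\ge T$. The map $F$ is weakly sequentially continuous from $H^1$ to $H^{-1}$: along a weakly convergent sequence, $I*|f|^p$ converges weakly in $L^{2N/(N-\gamma)}$, and $|f|^{p-2}f$ converges strongly in $L^{r/(p-1)}_{\rm loc}$. So the limit $h^\pm$ solves (15) and satisfies (17).

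Since $h^\pm(t)\to0$, conservation gives $Q+h^\pm\in\Sigma$. Interpolation in (17) gives $h^\pm=\pm e^{-e_0t}Y_++o(e^{-e_0t})$ in $L^2$. As $Q\in H^2$,
$$\|\nabla Q\|_2^2\,(k-1)=\|Q+h^\pm\|^2-\|Q\|^2=\pm2(Y_+,Q)e^{-e_0t}+o(e^{-e_0t}).$$
This determines the sign of $k-1$. ∎

We define $Q^\pm$ to be the maximal solution that equals $e^{it}(Q+h^\pm(t+T))$ for $t\ge0$.

### 6.3 Uniqueness

**Proposition 13.** *Let $u$ be a solution with $\|u(t)-e^{it}g\|\lesssim e^{-ct}$ on $[0,\infty)$, for some $g\in\mathcal O$ and $c>0$. Then $u$ is $e^{it}Q$, $Q^+$ or $Q^-$, up to phase rotation and translations in space and time.*

*Proof.* Fix $0<\mu<\min(c,e_0)$.

**Claim.** There is $\varepsilon>0$ with the following property. Let $h,\tilde h$ solve (15) on $[0,\infty)$, with $H^1$ norms that are at most $\varepsilon$ and are $O(e^{-\mu t})$. If $\ell_+(h(0))=\ell_+(\tilde h(0))$, then $h=\tilde h$.

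Since $B$ is bounded on $L^2$, Strichartz and Gronwall show that any solution of $z_t+\mathcal Lz=G$ on $[n,n+1]$ obeys
$$\|z\|_{L^\infty L^2}+\|z\|_X\lesssim\|z(n)\|_2+\|G\|_{X'}.\tag{18}$$
Take $z=h-\tilde h$. By (16) and $q'<q$, we have $\|G\|_{X'}\lesssim\varepsilon^\alpha\|z\|_X$ on this interval. For small $\varepsilon$, (18) then gives $\|G\|_{X'}\lesssim\varepsilon^\alpha\|z(n)\|_2$. Applying (18) to $z(t)-U(t-n)z(n)$, we get
$$z(n+1)=U(1)z(n)+\xi_n,\qquad\|\xi_n\|_2\lesssim\varepsilon^\alpha\|z(n)\|_2.$$

Sum the $Y_+$ component forward from $0$, and the remaining component backward from infinity:
$$\ell_+(z(n))=\sum_{0\le l<n}e^{-e_0(n-1-l)}\ell_+(\xi_l),\qquad\Gamma z(n)=-\sum_{l\ge n}U(n-1-l)\Gamma\xi_l.$$
There is no boundary term at $0$, by hypothesis. There is none at infinity, by Lemma 11 and the exponential decay of $z$.

Let $D=\sup_ne^{\mu n}\|z(n)\|_2$, which is finite. The two sums and Lemma 11 give $D\le C_\mu\varepsilon^\alpha D$. So $D=0$ for small $\varepsilon$, which proves the claim.

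By symmetry we may assume $g=Q$. Write $u=e^{it}(Q+h)$, and choose $T_1$ such that $h$ and $h^\pm$ have norm at most $\varepsilon$ on $[T_1,\infty)$. By (17),
$$\ell_+(h^\pm(t))=\pm e^{-e_0t}(1+o(1)).$$
So on $[T_1,\infty)$ these two continuous functions together take every sufficiently small nonzero value. For large $t_1$, the number $\ell_+(h(t_1))$ is therefore either $0$, or equal to $\ell_+(h^\pm(t_2))$ for some sign and some $t_2\ge T_1$. By the claim, $h(t_1+\cdot)$ equals $0$ or $h^\pm(t_2+\cdot)$. ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** Lemma 11 and Proposition 12 give everything except the behaviour for negative times.

The solution $Q^-$ lies in $\mathcal B$, so it is global. Its $X([0,\infty))$ norm is infinite, because $\|Q^-(t)\|_r\to\|Q\|_r$. By Corollary 8 it scatters as $t\to-\infty$.

For $Q^+$, put $y_R(t)=\int\phi_R|Q^+(t)|^2$. By (3) and (14),
$$|(\sqrt{y_R})'|\lesssim|K(Q^+)|\lesssim e^{-e_0t},$$
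uniformly in $R$. Moreover $y_R(t)\to\int\phi_RQ^2\le\|xQ\|_2^2$ as $t\to\infty$. So $y_R(0)$ is bounded uniformly in $R$, and $xQ^+(0)\in L^2$ by Fatou's lemma. By Proposition 10, $Q^+$ blows up in finite negative time. ∎

**Proof of Theorem B.** Part (b) was proved in §2.2.

In case (a), $u$ lies in $\mathcal B$. If $\|u\|_{X(\mathbb R)}<\infty$, then $u$ scatters in both directions by Lemma 5(iii). Otherwise Corollary 8 applies, after time reversal if necessary.

In case (c), if the lifespan is not finite, then Proposition 10 applies, after time reversal if necessary.

In both remaining situations, $u$ converges exponentially to a standing wave. By Proposition 13, it is $e^{it}Q$, $Q^+$ or $Q^-$ up to symmetries. The sign of $k-1$ selects $Q^-$ in case (a) and $Q^+$ in case (c). ∎
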